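\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\eps}{\varepsilon}
\newcommand{\sq}[2]{\langle #1\rangle_{#2}}

\title[Semigroups without idempotents]{Countably compact powers of semigroups without idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in {\sf ZFC} a subsemigroup $S$ of the Bohr compactification of the integers such that $S$ has no idempotent and $S^{\fp}$ is countably compact. In particular, there is a Wallace semigroup whose $\w_1$-th power is countably compact. The exponent $\w_1$ cannot be replaced by $\w_2$ in {\sf ZFC}. The space $S$ is not $2$-countably compact, which answers a question of C.~Corral, P.~Memarpanahi and P.~Szeptycki. The ultrafilters used in the construction are obtained from towers of finite trees.
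\end{abstract}

\maketitle

\section{Introduction and notation}

A topological semigroup is a nonempty Hausdorff space with a jointly continuous associative operation. A compact topological semigroup has an idempotent, and if it is also cancellative, then it is a group. We are interested in how much compactness these two classical facts require.

For idempotents, the relevant property is two dimensional. T.~Banakh, S.~Dimitrova and O.~Gutik \cite{BDG} characterized the existence of an idempotent through iterated ultrafilter limits of the double sequences $x^{m-n}$. C.~Corral, P.~Memarpanahi and P.~Szeptycki \cite{CMS} then introduced $2$-countable compactness (see below) and showed that it suffices to produce an idempotent. Every $p$-compact space is $2$-countably compact \cite{CMS}, and by a theorem of J.~Ginsburg and V.~Saks \cite{GS}, a space $X$ is $p$-compact for some $p$ as soon as $X^{2^\fc}$ is countably compact. One would like to know whether a small power is already enough. For arbitrary spaces, Question 4.18 of \cite{CMS} asks whether the square is enough. The three questions preceding it were recently settled by V.~O.~Rodrigues, P.~Szeptycki and A.~H.~Tomita \cite{RST}, who also proved implications in the opposite direction for topological groups.

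The cancellative case goes back to A.~D.~Wallace \cite{W}. A \emph{Wallace semigroup} is a countably compact cancellative topological semigroup that is not a group. The first example was obtained under {\sf CH} by D.~Robbie and S.~Svetlichny \cite{RS}. Tomita \cite{T} gave one from Martin's axiom for countable posets and proved that the $2^\fc$-th power of a Wallace semigroup is never countably compact. Answering a question of D.~Grant \cite{G}, A.~C.~Boero and Tomita \cite{BT} obtained a countably compact square from $\fp=\fc$, and all finite powers were later reached using selective ultrafilters \cite{FM}. Only very recently, J.~Trianon Fraga and Rodrigues \cite{FR} proved that Wallace semigroups exist in {\sf ZFC}. To our knowledge, no example with a countably compact infinite power was known, even consistently.

Our main result gives such an example in {\sf ZFC}, with an uncountable exponent. We write $b\bZ$ for the Bohr compactification of the integers and $\fp$ for the pseudointersection number.

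\begin{thm}\label{main}
There is a linearly ordered abelian group $G$, which is a subgroup of $b\bZ$ and extends the ordered group $\bZ$, with the following property. If $S=\{g\in G:g>0\}$, then $S^\fp$, $(S\cup\{0\})^\fp$ and $G^\fp$ are countably compact in the topology induced by $b\bZ$.
\end{thm}

Thus $S$ is a commutative, cancellative, Tychonoff topological semigroup without idempotents, and $S^{\w_1}$ is countably compact. On the other hand, a known consequence of near coherence of filters shows that in the Miller model every topological semigroup with a countably compact $\w_2$-th power has an idempotent. So Theorem \ref{main} determines exactly which exponents can be reached in {\sf ZFC} (Corollary \ref{sharp}).

The group $G$ is an iterated partial ultrapower of $\bZ$, and the whole difficulty is to show that the characters of $\bZ$ separate its points. This scheme is due to M.~Hru\v{s}\'ak, J.~van Mill, U.~A.~Ramos-Garc\'ia and S.~Shelah \cite{HMRS}, who used it for Boolean groups. Building characters by successive Kronecker approximations on a countable subgroup is the usual method in the torsion-free case; see \cite{BT} and the {\sf ZFC} construction in \cite{FR}. What we add is a family of $2^\fp$ ultrafilters, each adapted to $\fp$ prescribed sequences, any countably many of which can be controlled by a single character. They come from finite trees whose branching is measured by norms, in the spirit of creature forcing \cite{RoSh}.

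\vspace{4mm}

All spaces are Hausdorff and all ultrafilters on $\w$ are free. ``Almost all'' means all but finitely many. A point $x$ is the $p$-limit of $(x_n)$ if $\{n:x_n\in U\}\in p$ for every neighborhood $U$ of $x$, and $X$ is \emph{$p$-compact} if every sequence in $X$ has a $p$-limit. The power $X^\kappa$ is countably compact if and only if for any $\kappa$ sequences in $X$ there is one ultrafilter $p$ for which all of them have $p$-limits. A point $x$ is the \emph{$p^2$-limit} of $f:[\w]^2\to X$ if
$$\{n:\{m>n:f(\{n,m\})\in U\}\in p\}\in p$$
for every neighborhood $U$ of $x$. The space $X$ is \emph{$2$-countably compact} if every such $f$ has a $p^2$-limit for some $p$.

Recall that every family of fewer than $\fp$ subsets of a countable set, with infinite finite intersections, has an infinite pseudointersection. We also use that $\fp$ is regular and uncountable, and that $2^\mu=\fc$ whenever $\w\leq\mu<\fp$ (see \cite{Bl}).

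Abelian groups are written additively, except for the group $\bT$ of complex numbers of modulus one. A \emph{character} of $H$ is a homomorphism $H\to\bT$, and $\widehat H$ is the compact group of all characters. The group $b\bZ$ is the closure of the canonical copy of $\bZ$ in $\bT^{\widehat\bZ}$. For a finite $Y\subseteq H$ and $M\in\w$ let
$$\sq{Y}{M}=\Big\{\sum_{y\in Y}c_yy: c_y\in\bZ,\ |c_y|\leq M\Big\},$$
so that $|\sq YM|\leq(2M+1)^{|Y|}$. Subsets $Z_1,\dots,Z_d$ of $H$ are \emph{independent} if $z_1+\dots+z_d=0$ with $z_j\in Z_j$ implies that every $z_j$ is $0$.

\section{Characters and independent sets}

This section contains three finite lemmas. The first is a quantitative form of Kronecker's theorem, proved by the standard F{\o}lner argument. It will be important that the bound imposed on $E$ does not depend on the size of $Y$.

\begin{lem}\label{kronecker}
There are integers $K(s,\eps)$, for $s\in\w$ and $\eps>0$, with the following property. Let $\chi$ be a character of an abelian group $H$, and let $E,Y\subseteq H$ satisfy $|E|\leq s$, $|Y|\leq s'$ and
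$$\sq{E}{K(s,\eps)}\cap\sq{Y}{K(s',\eps)}=\{0\}.$$
Then there is a character $\chi'$ such that $|\chi'(e)-\chi(e)|<\eps$ for all $e\in E$ and $|\chi'(y)-1|<\eps$ for all $y\in Y$.
\end{lem}

\begin{proof}
Put $\delta=\eps^2/(9(s+1))$, choose $J$ with $(1+\delta)^J>(2J+1)^s$, and let $K(s,\eps)=2J$. There is $j<J$ with $|\sq E{j+1}|\leq(1+\delta)|\sq Ej|$. The set $A=\sq Ej$ satisfies $A-A\subseteq\sq E{K(s,\eps)}$ and
$$|(A+e)\setminus A|=|A\setminus(A+e)|\leq\delta|A|\qquad(e\in E).$$
Obtain $\delta'$ and $B$ in the same way from $s'$ and $Y$. By hypothesis, $(a,b)\mapsto a+b$ is one-to-one on $A\times B$.

Consider the function
$$P(\gamma)=\sum_{a\in A}\sum_{b\in B}\overline{\chi(a)}\,\gamma(a+b)\qquad(\gamma\in\widehat H).$$
With respect to Haar measure, $\|P\|_2^2=|A||B|$. For $e\in E$, multiplying $P$ by $\gamma(e)\overline{\chi(e)}$ has the effect of replacing $A$ by $A+e$. Hence $(\gamma(e)\overline{\chi(e)}-1)P(\gamma)$ is a difference of two sums, each having at most $\delta|A||B|$ orthonormal terms. Its squared norm is therefore at most $4\delta|A||B|$. Likewise, the squared norm of $(\gamma(y)-1)P(\gamma)$ is at most $4\delta'|A||B|$ for $y\in Y$. So the mean of
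$$\sum_{e\in E}|\gamma(e)-\chi(e)|^2+\sum_{y\in Y}|\gamma(y)-1|^2$$
with respect to the probability density $|P|^2/(|A||B|)$ is at most $4\delta s+4\delta's'<\eps^2$. Take for $\chi'$ a point where this sum is less than $\eps^2$.
\end{proof}

The hypothesis of Lemma \ref{kronecker} will be arranged by discarding a few members of an independent family.

\begin{lem}\label{discard}
Let $Y_1,\dots,Y_d$ and $W$ be finite subsets of an abelian group, and assume that the sets $\sq{Y_j}{2M}$ are independent. We can discard at most $|W|$ indices so that the union $Y$ of the remaining $Y_j$ satisfies $W\cap\sq YM\subseteq\{0\}$.
\end{lem}

\begin{proof}
By independence, each $w\in W$ has at most one representation $w=z_1+\dots+z_d$ with $z_j\in\sq{Y_j}M$. If $w\neq0$ has one, discard an index $j$ with $z_j\neq0$. An element of $\sq YM$ has a representation that vanishes at all discarded indices, so it is not a nonzero element of $W$.
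\end{proof}

Independent families can be found with a loss that does not depend on the group.

\begin{lem}\label{ramsey}
For all $w,d\geq1$ there is an integer $R(w,d)>d$ with the following property. If $|I|\geq R(w,d)$ and $\Phi$ is a set of at most $w$ functions from $I$ to an abelian group, then there are distinct $i_0,\dots,i_d\in I$ such that the sets
$$Z_j=\{f(i_j)-f(i_0):f\in\Phi\}\qquad(1\leq j\leq d)$$
are independent.
\end{lem}

\begin{proof}
A function on a set of size $n^2$ is constant or one-to-one on a subset of size $n$. So if $R(w,d)$ is large enough, we may assume that $|I|>w^d+d$ and that each $f\in\Phi$ is constant or one-to-one. Take any $i_0$. Choose $i_j$ different from the previous indices and such that
$$f(i_j)-f(i_0)+z_1+\dots+z_{j-1}\neq0$$
for all one-to-one $f\in\Phi$ and all $z_l\in Z_l$. At most $w^j+j$ indices are excluded. In a relation $z_1+\dots+z_d=0$, the last nonzero term would come from a one-to-one $f$, contrary to this choice.
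\end{proof}

\section{Trees and ultrafilters}

Our ultrafilters will concentrate on large finite blocks, from each of which a few points may be discarded. Blocks alone are not sufficient when uncountably many sequences are treated one after another: the next sequence may be constant on each block and still vary from block to block. We then have to group the blocks into larger ones while retaining their inner structure, and this leads to trees.

We first fix some integers by recursion on $k\in\w$. Let $\eps_k=2^{-k-1}$, $M(k,d)=K(kd,\eps_k)$ and $s_0=1$. Given $s_k$, put
$$r_k=(2K(s_k,\eps_k)+1)^{s_k},\qquad d_{k,0}=1,$$
and for $\ell<k$,
$$d_{k,\ell+1}=\max\Big\{(\ell+1)r_k+1,\ \ k\,d_{k,\ell},\ \ R\big((4M(k,d_{k,\ell})+1)^k,\,d_{k,\ell}\big)\Big\}.$$
Finally let $N_k=d_{k,k}$ and $s_{k+1}=s_k+kN_k+1$. Note that $d_{k,\ell}$ increases with $\ell$ and that $d_{k,\ell}>\ell r_k$.

\begin{dfn}
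A \emph{tree} is a finite rooted tree $T$ with more than one node, whose leaves are distinct natural numbers and whose inner nodes carry distinct natural numbers, called \emph{times}. A node with time $k$ is required to have at most $N_k$ children. We write $L(T)$ for the set of leaves and $t(T)$ for the set of times.

The tree $T$ is \emph{$\ell$-full} if every inner node, with time $k$ say, satisfies $k\geq\ell$ and has at least $d_{k,\ell}$ children. A \emph{pruning} of $T$ is obtained by removing some nodes together with their descendants, in such a way that every remaining inner node keeps a child.
\end{dfn}

We identify isomorphic trees, so there are countably many of them.

\begin{dfn}
Given a tree $T$ and $X\subseteq\w$, mark the leaves that belong to $X$. Then, working towards the root, mark an inner node with time $k$ if at most $r_k$ of its children are unmarked. We say that $X$ is \emph{thick in $T$} if the root is marked.
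\end{dfn}

Thickness in $T$ depends only on $X\cap L(T)$. It holds for $L(T)$, and it passes to supersets of $X$ and to prunings of $T$. If $T$ is $\ell$-full, then any $\ell$ sets thick in $T$ contain a common leaf of $T$. Indeed, as $d_{k,\ell}>\ell r_k$, we can walk from the root to a leaf through nodes marked for all of them.

\begin{dfn}
A \emph{forest} is an infinite set $F$ of trees, with pairwise disjoint sets of leaves and pairwise disjoint sets of times, such that for each $\ell$ almost all members of $F$ are $\ell$-full. Let $L(F)$ and $t(F)$ be the sets of all its leaves and of all its times. A set is \emph{$F$-thick} if it is thick in almost all members of $F$.

For a tree $T$, write $T\prec F$ if $L(T)\subseteq L(F)$, $t(T)\subseteq t(F)$, and every set that is thick in all members of $F$ is thick in $T$. For forests, write $F'\leq F$ if $T\prec F$ for almost all $T\in F'$.
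\end{dfn}

Forests exist: use trees with a single inner node. Any pruning of a member of $F$ is $\prec F$. So is any tree obtained by putting a new root, with time in $t(F)$, above prunings of distinct members of $F$.

\begin{lem}\label{order}
The relation $\leq$ is transitive. If $F'\leq F$, then every $F$-thick set is $F'$-thick.
\end{lem}

\begin{proof}
Let $X$ be $F$-thick. For some finite $W$, the set $X\cup W$ is thick in all members of $F$, hence in almost all members of $F'$. Almost all of these have no leaf in $W$, so $X$ is $F'$-thick.

Now let $F''\leq F'\leq F$. Let $W$ and $W'$ be the finite sets of leaves and of times of those members of $F'$ that are not $\prec F$. Almost all $T\in F''$ satisfy $T\prec F'$ and have no leaf in $W$ and no time in $W'$. For such $T$ we have $L(T)\subseteq L(F)$ and $t(T)\subseteq t(F)$. If $X$ is thick in all members of $F$, then $X\cup W$ is thick in all members of $F'$, hence in $T$, and so $X$ is thick in $T$. Thus $T\prec F$.
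\end{proof}

\begin{lem}\label{closed}
Let $\mathcal A$ be a family of fewer than $\fp$ sets of trees. Assume that for each $\ell$, every finite intersection of members of $\mathcal A$ contains an $\ell$-full tree whose leaves are all at least $\ell$. Then some forest is almost contained in every member of $\mathcal A$. In particular, every decreasing sequence of forests of length less than $\fp$ has a lower bound.
\end{lem}

\begin{proof}
Let $A_\ell$ be the set of $\ell$-full trees whose leaves are all at least $\ell$. These sets decrease and have empty intersection. So all finite intersections from $\mathcal A\cup\{A_\ell:\ell\in\w\}$ are infinite, and this family has an infinite pseudointersection. Along it the least leaf and the least time tend to infinity, so it contains a forest. For the last assertion, use the sets $\{T:T\prec F\}$, where $F$ runs through the sequence.
\end{proof}

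Say that $F$ \emph{decides} a function $f$ with domain $\w$ if either $f$ is constant on a cofinite subset of $L(F)$, or $f$ is finite-to-one on $L(F)$. This is inherited by every $F'\leq F$.

\begin{lem}\label{decide}
Given a forest $F$ and fewer than $\fp$ functions with domain $\w$, some $F'\leq F$ decides all of them.
\end{lem}

\begin{proof}
By Lemmas \ref{order} and \ref{closed} it is enough to treat one function $f$. Observe that if the leaves of an $(\ell+1)$-full tree are colored with at most $\ell+1$ colors, then some $\ell$-full pruning is monochromatic. This follows by working from the leaves to the root, since $k\geq\ell+1$ and $d_{k,\ell+1}\geq kd_{k,\ell}$ at each inner node.

List the values of $f$ as $v_0,v_1,\dots$. Suppose that there is $i$ such that, for every $\ell$, infinitely many members of $F$ have an $\ell$-full pruning on whose leaves $f$ equals $v_i$. Choosing such prunings from distinct members, one for each $\ell$, gives $F'$.

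Otherwise, fix $j$ and color the leaves according to whether the value of $f$ is $v_0,\dots,v_{j-1}$ or none of these. For all large $\ell$, almost all members of $F$ have an $\ell$-full pruning of the last color. We can therefore choose, from distinct members of $F$, a $j$-full pruning $T_j$ on whose leaves $f$ omits $v_0,\dots,v_{j-1}$. Then $f$ is finite-to-one on the leaves of $F'=\{T_j:j\in\w\}$.
\end{proof}

\vspace{3mm}

We now bring in the algebra. Let $H$ be an abelian group, identified with the constant sequences in $H^\w$. Let $\Gamma$ be a subgroup of $H^\w$, and assume that $F$ decides all members of $\Gamma$. Denote by $H^*$ the quotient of $H+\Gamma$ by the sequences that vanish at almost all leaves of $F$. Then $H\subseteq H^*$, and we write $f(\infty)$ for the class of $f$ in $H^*$.

A member of $H+\Gamma$ that vanishes at infinitely many leaves of $F$ vanishes at almost all of them. Consequently $H^*$ does not change when $F$ is replaced by some $F'\leq F$. For the same reason,
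\begin{equation}\label{embed}
f(\infty)\mapsto[f]_p\ \text{ embeds $H^*$ in $H^\w/p$ for every ultrafilter $p\ni L(F)$.}
\end{equation}

\begin{dfn}
Let $a\subseteq\Gamma$ be finite. A tree $T$ is \emph{$a$-good} if $|a|\leq\min t(T)$ and its nodes $\nu$ can be given labels $n_\nu$ as follows. The root has label $\infty$, each leaf is its own label, and the other labels are in $\w$. For every inner node $\nu$, with time $k$ and with $d$ children, the $d$ sets
\begin{equation}\label{indep}
\{f(n_\mu)-f(n_\nu):f\in\sq a{2M(k,d)}\}\qquad(\mu\text{ a child of }\nu)
\end{equation}
are independent in $H^*$.

The forest $F$ is \emph{good for $\Gamma$} if it decides all members of $\Gamma$ and, for each finite $a\subseteq\Gamma$, almost all its members are $a$-good.
\end{dfn}

An $a$-good tree is $a'$-good for all $a'\subseteq a$, and every tree is $\emptyset$-good.

\begin{lem}\label{good}
If $F$ is a forest and $\Gamma$ is a subgroup of $H^\w$ of size less than $\fp$, then some $F'\leq F$ is good for $\Gamma$.
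\end{lem}

\begin{proof}
By Lemma \ref{decide} we may assume that $F$ decides all members of $\Gamma$. By Lemma \ref{closed} it suffices to find, for each finite $a\subseteq\Gamma$ and each $\ell\geq|a|$, an $a$-good and $\ell$-full tree $T\prec F$ whose leaves are all at least $\ell$.

We claim that every $(\ell+1)$-full tree $U$ has an $\ell$-full pruning whose nodes, including the root, can be labelled by elements of $L(U)$ so that each leaf is its own label and the sets \eqref{indep} are independent at every inner node. Work from the leaves to the root. Let $\nu$ have time $k$, suppose that its children have been labelled, and put $d=d_{k,\ell}$. There are at most $(4M(k,d)+1)^k$ functions $\mu\mapsto f(n_\mu)$ with $f\in\sq a{2M(k,d)}$, and $\nu$ has at least $d_{k,\ell+1}$ children. So Lemma \ref{ramsey} applies and yields children $\mu_0,\dots,\mu_d$. Keep $\mu_1,\dots,\mu_d$ and put $n_\nu=n_{\mu_0}$. This proves the claim.

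Now fix $k\in t(F)$ with $k\geq\ell$, and let $d=d_{k,\ell}$ and $\Phi=\sq a{2M(k,d)}$. We successively choose distinct $(\ell+1)$-full trees $U_1,\dots,U_d\in F$ that do not use the time $k$ and whose leaves are all at least $\ell$. Each $U_j$ is pruned and labelled as in the claim. Let $n_j\in L(U_j)$ be the label of its root and let $Z_j=\{f(n_j)-f(\infty):f\in\Phi\}$. We require that
\begin{enumerate}
\item $f(n_j)=f(\infty)$ for each $f\in\Phi$ that is constant on a cofinite subset of $L(F)$;
\item $f(n_j)-f(\infty)+z_1+\dots+z_{j-1}\neq0$ for each $f\in\Phi$ that is finite-to-one on $L(F)$ and all $z_l\in Z_l$.
\end{enumerate}
These conditions exclude only finitely many elements $n_j$ of $L(F)$, so almost any choice of $U_j$ will do. Considering the last nonzero term of a relation, we see that $Z_1,\dots,Z_d$ are independent. Obtain $T$ by putting a root with time $k$ and label $\infty$ above the $d$ pruned trees.
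\end{proof}

We will need $2^\fp$ ultrafilters that use almost disjoint sets of times, and $2^\fp$ may be larger than $\fc$. This is possible because the initial segments of the data have only $\fc$ isomorphism types.

A \emph{task} consists of an abelian group $H$, a list $(f_\alpha:\alpha<\fp)$ of elements of $H^\w$, and a \emph{code} $x\in2^\fp$. For $\xi<\fp$, let $\Gamma_\xi$ be the group generated by $\{f_\alpha:\alpha<\xi\}$.

\begin{propo}\label{towers}
To every task one can assign a decreasing sequence of forests $(F_\xi:\xi<\fp)$ in such a way that:
\begin{enumerate}
\item $F_\xi$ is good for $\Gamma_\xi$;
\item if $(F_\xi)$ and $(F'_\xi)$ are assigned to tasks with codes $x$ and $x'$, and $x\rest\xi\neq x'\rest\xi$, then $t(F_\xi)\cap t(F'_\xi)$ is finite.
\end{enumerate}
Moreover, for every task there is an ultrafilter on $\w$ containing all sets that are $F_\xi$-thick for some $\xi$.
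\end{propo}

\begin{proof}
Let $\tau_\xi$ be the kernel of the homomorphism from the free abelian group on $\xi\times\w$ to $H$ that sends $(\alpha,n)$ to $f_\alpha(n)$. Call $(\tau_\xi,x\rest\xi)$ the \emph{$\xi$-type} of the task. It determines all earlier types, and for limit $\xi$ it is determined by them. There are at most $2^{|\xi|+\w}=\fc$ possible $\xi$-types. The kernel $\tau_\xi$ determines, up to isomorphism, the sequences $(f_\alpha:\alpha<\xi)$ together with the group generated by their values. Hence whether a forest is good for $\Gamma_\xi$ depends only on the $\xi$-type.

By recursion on $\xi$ we assign a forest $F_\xi$ to each $\xi$-type. Start with any forest $F_0$. Given the forest $F_\xi$ of a $\xi$-type, assign to the $(\xi+1)$-types extending it pairwise almost disjoint infinite subsets of $F_\xi$. These subsets are forests below $F_\xi$ with pairwise almost disjoint sets of times. Below each of them choose $F_{\xi+1}$ by Lemma \ref{good}. At a limit $\xi$, take a lower bound by Lemma \ref{closed} and then apply Lemma \ref{good}.

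This gives (1). In (2), the least $\eta\leq\xi$ at which the types of the two tasks differ is a successor. So $t(F_\eta)\cap t(F'_\eta)$ is finite, and the sets of times only decrease, modulo finite sets, after that.

Finally, let $X_1,\dots,X_\ell$ be thick for some of the forests of a task. By Lemma \ref{order} they are all $F_\xi$-thick for one $\xi$. Their intersection then contains a leaf of almost every member of $F_\xi$, so it is infinite.
\end{proof}

\section{The semigroup}

Let $\lambda=2^\fp$ and fix distinct codes $x_\beta\in2^\fp$ for $\beta<\lambda$. We construct an increasing chain $(G_\beta:\beta\leq\lambda)$ of linearly ordered abelian groups of size at most $\lambda$. Let $G_0=\bZ$ and take unions at limit stages.

At stage $\beta$ we are given a list $(f^\beta_\alpha:\alpha<\fp)$ of sequences in $G_\beta$. Together with the code $x_\beta$, it forms a task. Let $(F^\beta_\xi:\xi<\fp)$ and $p_\beta$ be the forests and the ultrafilter provided for this task by Proposition \ref{towers}. Define $G_{\beta+1}$ as the subgroup of the ordered ultrapower $G_\beta^\w/p_\beta$ generated by $G_\beta$ and the classes
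$$e^\beta_\alpha=[f^\beta_\alpha]_{p_\beta}\qquad(\alpha<\fp).$$
Put $G=G_\lambda$. Since $\lambda^\fp=\lambda$ and $\operatorname{cf}(\lambda)>\fp$, the usual bookkeeping ensures that every list of $\fp$ sequences in $G$ is used at some stage.

Each character $\theta$ of $\bZ$ extends to a character $\theta^*$ of $G$ by the recursive rule
\begin{equation}\label{extension}
\theta^*([f]_{p_\beta})=p_\beta\text{-}\lim_n\theta^*(f(n))\qquad([f]_{p_\beta}\in G_{\beta+1}).
\end{equation}
We now come to the main step.

\begin{propo}\label{separate}
For every nonzero $g\in G$ there is $\theta\in\widehat\bZ$ with $\theta^*(g)\neq1$.
\end{propo}

\begin{proof}
Every element of $G_\beta$ is an integer combination of $1$ and some $e^\gamma_\alpha$ with $\gamma<\beta$. Closing off, we find a countable $I\subseteq\lambda\times\fp$ such that:
\begin{enumerate}
\item[(a)] $g$ belongs to the group $H$ generated by $1$ and $\{e^\beta_\alpha:(\beta,\alpha)\in I\}$;
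\item[(b)] if $(\beta,\alpha)\in I$, then each $f^\beta_\alpha(n)$ is an integer combination of $1$ and elements $e^{\gamma}_{\alpha'}$ with $(\gamma,\alpha')\in I$ and $\gamma<\beta$.
\end{enumerate}
It suffices to find a character $\chi$ of $H$ with $\chi(g)\neq1$ and
\begin{equation}\label{goal}
\chi(e^\beta_\alpha)=p_\beta\text{-}\lim_n\chi(f^\beta_\alpha(n))\qquad((\beta,\alpha)\in I).
\end{equation}
Indeed, let $\theta=\chi\rest\bZ$. By (b), \eqref{extension} and induction on $\beta$, the characters $\theta^*$ and $\chi$ agree on all generators of $H$, hence at $g$.

\vspace{3mm}

\noindent{\bf Step 1: One node for each time.}
Let $D$ be the set of first coordinates of $I$. Choose $\xi<\fp$ above all second coordinates of $I$ and such that the restrictions $x_\beta\rest\xi$, for $\beta\in D$, are distinct. The countably many sets $t(F^\beta_\xi)$ with $\beta\in D$ are pairwise almost disjoint. Removing finitely many trees from each $F^\beta_\xi$, we obtain forests $F^\beta$ whose sets of times are pairwise disjoint. Thus every $k\in\w$ is the time of at most one node in all these forests together.

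For $\beta\in D$, write $A_\beta=\{f^\beta_\alpha:(\beta,\alpha)\in I\}$ as the union of finite sets $\emptyset=a_0\subseteq a_1\subseteq\cdots$. For $T\in F^\beta$ let $a_T=a_j$, where $j\leq\min t(T)$ is largest such that $T$ is $a_j$-good. By Proposition \ref{towers}(1), each $f\in A_\beta$ belongs to $a_T$ for almost all $T\in F^\beta$.

Fix labels witnessing that $T$ is $a_T$-good. As $L(F^\beta_\xi)\in p_\beta$, by \eqref{embed} we may read $f(\infty)$ as $[f]_{p_\beta}$. If $\mu$ is a child of a node $\nu$ of $T$, put
$$Y_\mu=\{f(n_\mu)-f(n_\nu):f\in a_T\}\subseteq H.$$
If $\nu$ has time $k$ and $d$ children, then $|Y_\mu|\leq k$ for each of them, and the $d$ sets $\sq{Y_\mu}{2M(k,d)}$ are independent.

\vspace{3mm}

\noindent{\bf Step 2: The character.}
Enumerate $H=\{h_k:k\in\w\}$ with $h_0=g$. We define characters $\chi_k$ of $H$ and increasing finite sets $E_k\subseteq H$ with $|E_k|\leq s_k$. Let $E_0=\{g\}$. Since $g$ has infinite order, we can choose $\chi_0$ with $\chi_0(g)=-1$.

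Assume that $\chi_k$ and $E_k$ are defined. If no node has time $k$, let $\chi_{k+1}=\chi_k$ and $Y^k=\emptyset$. Otherwise let $\nu$ be the node with time $k$, and let $d\leq N_k$ be the number of its children. The set $W=\sq{E_k}{K(s_k,\eps_k)}$ has at most $r_k$ elements. By Lemma \ref{discard} we can discard at most $r_k$ children of $\nu$ so that the union $Y^k$ of the sets $Y_\mu$, over the remaining children $\mu$, satisfies
$$W\cap\sq{Y^k}{M(k,d)}=\{0\}.$$
Since $|Y^k|\leq kd$ and $M(k,d)=K(kd,\eps_k)$, Lemma \ref{kronecker} gives $\chi_{k+1}$ with
$$|\chi_{k+1}(e)-\chi_k(e)|<\eps_k\quad(e\in E_k),\qquad|\chi_{k+1}(y)-1|<\eps_k\quad(y\in Y^k).$$
In both cases let $E_{k+1}=E_k\cup Y^k\cup\{h_{k+1}\}$. Then $|E_{k+1}|\leq s_k+kN_k+1=s_{k+1}$.

The sets $E_k$ exhaust $H$ and $\sum_k\eps_k=1$. So the $\chi_k$ converge pointwise to a character $\chi$, and $|\chi(g)+1|\leq1$. In particular $\chi(g)\neq1$. Moreover,
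\begin{equation}\label{small}
|\chi(y)-1|\leq\sum_{j\geq k}\eps_j=2^{-k}\qquad(y\in Y^k).
\end{equation}

\vspace{3mm}

\noindent{\bf Step 3: The limits.}
Fix $\beta\in D$. Let $X$ be the set of leaves of $F^\beta$ whose path from the root contains no discarded node. At most $r_k$ children were discarded at a node with time $k$, so $X$ is thick in every member of $F^\beta$. Hence $X\in p_\beta$.

Let $T\in F^\beta$, $f\in a_T$ and $n\in X\cap L(T)$. The labels along the path from the root to $n$ begin with $\infty$ and end with $n$. By telescoping, $f(n)-[f]_{p_\beta}$ is a sum of elements $y_k\in Y^k$, one for each time $k$ on this path. These times are distinct, so \eqref{small} gives
$$|\chi(f(n))-\chi([f]_{p_\beta})|\leq\sum_{k\in t(T)}2^{-k}\leq2^{1-\min t(T)}.$$
Each $f\in A_\beta$ belongs to almost all $a_T$, and $\min t(T)$ tends to infinity along $F^\beta$. Therefore $\chi(f(n))$ converges to $\chi([f]_{p_\beta})$ as $n\to\infty$ in $X$. This proves \eqref{goal}.
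\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{separate}, the homomorphism $g\mapsto(\theta^*(g):\theta\in\widehat\bZ)$ embeds $G$ in $\bT^{\widehat\bZ}$, and it extends the canonical embedding of $\bZ$. Identify $G$ with its image. By \eqref{extension}, $e^\beta_\alpha$ is the $p_\beta$-limit of $f^\beta_\alpha$. It follows by induction on $\beta$ that $G\subseteq b\bZ$.

Let $X$ be one of $S$, $S\cup\{0\}$ and $G$. Any list of $\fp$ sequences in $X$ appears as $(f^\beta_\alpha:\alpha<\fp)$ for some $\beta$. In an ordered ultrapower, the class of a positive sequence is positive and the class of a nonnegative sequence is nonnegative. So all the $p_\beta$-limits $e^\beta_\alpha$ belong to $X$, and $X^\fp$ is countably compact.
\end{proof}

\section{Idempotents and powers}

We first collect the immediate consequences of Theorem \ref{main}. Item (2) answers Question 4.18 of \cite{CMS} in the negative. Items (1) and (3) strengthen the {\sf ZFC} examples of \cite{FR}.

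\begin{coro}\label{consequences}
Let $G$ and $S$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $S$ and $S\cup\{0\}$ are commutative Tychonoff Wallace semigroups with countably compact $\fp$-th powers, and $S$ has no idempotent.
\item $S^\fp$ is countably compact, but $S$ is not $2$-countably compact.
\item $G$ is a torsion-free topological group without nontrivial convergent sequences, and $G^\fp$ is countably compact.
\end{enumerate}
\end{coro}

\begin{proof}
Item (1) holds because $G$ is an ordered topological group. For (2), let $f(\{n,m\})=m-n\in S$ for $n<m$, and let $p$ be any ultrafilter. If $z\in b\bZ$ is the $p$-limit of the sequence $(n)_{n\in\w}$, then the $p^2$-limit of $f$ in $b\bZ$ is $z-z=0\notin S$.

For (3), a nontrivial convergent sequence in $G$ would give, after translating, passing to a subsequence and possibly changing signs, a sequence in $S$ converging to $0$. Such a sequence has no accumulation point in $S$.
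\end{proof}

To see that the exponent cannot be improved in {\sf ZFC}, recall the principle {\sf NCF}: for any two ultrafilters $p$ and $u$ on $\w$ there is a finite-to-one $\varphi:\w\to\w$ with $\varphi(p)=\varphi(u)$. A.~Blass and S.~Shelah \cite{BS} proved that it holds in the Miller model, where $\fc=\w_2$. The following fact is known (compare \cite[Section 3]{CDS}), and we include its short proof.

\begin{lem}\label{ncf}
Assume {\sf NCF}. If $X^\fc$ is countably compact, then $X$ is $q$-compact for some $q$.
\end{lem}

\begin{proof}
Suppose not, and fix an ultrafilter $u$. For each finite-to-one $\varphi$ choose $f_\varphi:\w\to X$ with no $\varphi(u)$-limit. There is an ultrafilter $p$ for which all the $\fc$ sequences $f_\varphi\circ\varphi$ have $p$-limits. Take $\varphi$ with $\varphi(p)=\varphi(u)$. The $p$-limit of $f_\varphi\circ\varphi$ is then a $\varphi(u)$-limit of $f_\varphi$, a contradiction.
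\end{proof}

A $q$-compact topological semigroup has an idempotent \cite{BDG,CMS}, and if it is cancellative, then it is a group \cite{T}. Let $\fw$ be the least cardinal $\kappa$ such that every topological semigroup with a countably compact $\kappa$-th power has an idempotent.

\begin{coro}\label{sharp}
In {\sf ZFC}, $\w_2\leq\fp^+\leq\fw\leq2^\fc$. In the Miller model $\fw=\w_2$, while $\fw=2^\fc$ if $\fp=\fc$ and $2^\fc=\fc^+$. In particular, the statement
\begin{quote}
every topological semigroup with a countably compact $\kappa$-th power has an idempotent
\end{quote}
is false for $1\leq\kappa\leq\w_1$, and it is independent of {\sf ZFC} for $\kappa=\w_2$ and for $\kappa=\fc$. The same holds for the statement that every cancellative topological semigroup with a countably compact $\kappa$-th power is a group.
\end{coro}

\begin{proof}
Corollary \ref{consequences}(1) refutes both statements for $1\leq\kappa\leq\fp$. This covers $\kappa\leq\w_1$ in {\sf ZFC}, and it covers $\kappa=\w_2=\fc$ under $\fp=\fc=\w_2$. Both statements hold for $\kappa=2^\fc$ by \cite{GS}, and under {\sf NCF} they hold for $\kappa=\fc$ by Lemma \ref{ncf}.
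\end{proof}

The cardinal $\fp$ entered through the lower bounds in Lemma \ref{closed} and through the count of types in Proposition \ref{towers}. We do not know if it can be replaced by the distributivity number.

\begin{que}
Is $\fw>\mathfrak h$ a theorem of {\sf ZFC}?
\end{que}

Our upper bounds for $\fw$ all pass through $q$-compactness, which is much stronger than what is needed to find an idempotent.

\begin{que}
Is it consistent that some space $X$ has a countably compact power $X^{\fw}$ and is not $q$-compact for any $q$?
\end{que}

\end{document}
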